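# Tangent Lifts of Multivector Fields as Limits of Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tangent lift $d_T$ of multivector fields from a manifold $M$ to $TM$ is written, locally, as the limit of a symmetric difference quotient. A linear change of coordinates turns this quotient into a sum of two rescaled copies of the field on $M\times M$. This gives a short proof of the theorem of Grabowski and Urbański that $d_T$ preserves the Schouten bracket.

## 0. Introduction

Grabowski and Urbański [GU] constructed a lift $d_T$ of multivector fields from a manifold $M$ to its tangent bundle. Their central result ([GU], Theorem 2.5) is the identity
$$[d_TX,d_TY]=d_T[X,Y]$$
for the Schouten bracket. It implies that the lift of a Poisson structure is a Poisson structure. The purpose of this note is to give a simpler proof, valid for fields of all degrees, functions included.

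The proof in [GU] (see also [Va]) shows first that $d_T$ is a derivation along the vertical lift. It then expands both sides on decomposable fields, using the commutation relations for lifts of vector fields. Dufour [Du] replaces this expansion by two inductions on the degree, and Shurygin [Sh] calculates in coordinates over a Weil algebra. The shortest argument known to us is the calculation in odd variables given, in a more general setting, by Carlet, Makris and Shadrin ([CMS], Proposition 3.3). It combines a product rule for the lift with identities which move the lift past the even and the odd derivatives.

The proof below needs no product rule for the lift, no commutation relations and no expansion of a bracket of lifts. We write $d_TX$ as the derivative at $t=0$ of a family $X_t$ and observe that the quotient
$$X\longmapsto \frac{X_t-X_{-t}}{2t}$$
preserves the bracket *exactly*, for every $t\neq0$. Indeed, in the coordinates $x\pm t\dot x$ it places a rescaled copy of $X$ on each factor of $M\times M$.

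The ingredients have appeared before. With $t^2=0$, the substitution defining $X_t$ is the Weil–Morimoto description of lifts used in [Sh, CMS]. The degeneration of $M\times M$ to $TM$ is that of the tangent groupoid of Connes [Co], and Weinstein [We] used it for symplectic structures. Mackenzie and Xu [MX] obtained complete lifts of vector fields from the pair groupoid $M\times M$. The closest work is that of Iglesias Ponte, Laurent-Gengoux and Xu [ILX], where the fields $X\oplus(-1)^{r-1}X$ occur as the multiplicative $r$-vector fields on this groupoid, within a general Lie theory of such fields. For linear Poisson structures the limit is a known Inönü–Wigner contraction (cf. [MPR]). None of these results is used here. Our contribution is the elementary argument, which we have not seen elsewhere.

Section 1 contains the definitions and Section 2 the proof (Theorem 2.2). In Section 3 we specialize to Poisson structures.

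## 1. Geometric preliminaries

In this section we recall the two operations to be compared. We write $\Phi^r(M)$ for the space of smooth $r$-vector fields on $M$, with $\Phi^0(M)=C^\infty(M)$ and $\Phi^{-1}(M)=0$.

### The Schouten bracket

The Schouten bracket of $X\in\Phi^p(M)$ and $Y\in\Phi^q(M)$ is the field $[X,Y]\in\Phi^{p+q-1}(M)$ given in every coordinate system $(z^a)$ by
$$[X,Y]=\sum_a\Big((-1)^{p-1}\,\mathrm i_aX\wedge\partial_aY-\partial_aX\wedge \mathrm i_aY\Big)\tag{1.1}$$
(see, e.g., [DZ]). Here $\mathrm i_a$ is the contraction with $dz^a$, and $\partial_a$ differentiates the coefficients with respect to $z^a$. Besides bilinearity and the degree, we use only two features of this formula.

**(S1)** The value of $[X,Y]$ at a point depends only on the coefficients of $X,Y$ and their first derivatives at that point, and it depends on them continuously.

**(S2)** Let $X^+$ and $X^-$ denote the copies of $X$ on the first and on the second factor of $M\times M$. Then
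$$[X^\pm,Y^\pm]=[X,Y]^\pm,\qquad [X^\pm,Y^\mp]=0 .$$

To see (S2), use product coordinates in (1.1). If $z^a$ is a coordinate on one factor, then both $\mathrm i_a$ and $\partial_a$ annihilate the copies on the other factor.

### The tangent lift

Let $\varepsilon_M\colon T^*TM\to TT^*M$ be the canonical isomorphism of Tulczyjew [Tu]. In adapted coordinates it sends the covector $a=\pi_i\,dx^i+\dot\pi_i\,d\dot x^i$ at the point $(x,\dot x)\in TM$ to the velocity at $t=0$ of the curve
$$a(t)=(x+t\dot x,\ \dot\pi+t\pi)\in T^*M.\tag{1.2}$$

A field $X\in\Phi^r(M)$ can be regarded as a multilinear skew-symmetric function $\widetilde X$ on the $r$-fold fibre product of $T^*M$ over $M$. Its lift is the differential of this function, read through $\varepsilon_M$.

**Definition** ([GU], Section 2). The *tangent lift* of $X\in\Phi^r(M)$ is given on covectors $a^1,\dots,a^r\in T^*_vTM$ by
$$d_TX(a^1,\dots,a^r)=\big\langle d\widetilde X,\,(\varepsilon_Ma^1,\dots,\varepsilon_Ma^r)\big\rangle=\frac{d}{dt}\Big|_{t=0}\widetilde X\big(a^1(t),\dots,a^r(t)\big).\tag{1.3}$$
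For $r=0$ this means $d_Tf(v)=\langle df,v\rangle$.

The middle expression does not involve coordinates. That it defines a smooth $r$-vector field on $TM$ will be seen in Proposition 2.1.

## 2. The tangent lift and the Schouten bracket

Both operations are local, and every point has a chart onto $\mathbb R^n$. In the constructions and proofs of this section we may therefore take $M=\mathbb R^n$. For
$$X=\sum_{i_1<\dots<i_r}X^{i_1\dots i_r}(x)\,\frac{\partial}{\partial x^{i_1}}\wedge\dots\wedge\frac{\partial}{\partial x^{i_r}}$$
and $t\in\mathbb R$, define an $r$-vector field on $TM$ by
$$X_t=\sum_{i_1<\dots<i_r}X^{i_1\dots i_r}(x+t\dot x)\,\Big(\frac{\partial}{\partial\dot x^{i_1}}+t\frac{\partial}{\partial x^{i_1}}\Big)\wedge\dots\wedge\Big(\frac{\partial}{\partial\dot x^{i_r}}+t\frac{\partial}{\partial x^{i_r}}\Big).\tag{2.1}$$
Its coefficients are smooth functions of $(t,x,\dot x)$.

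**Proposition 2.1.** *We have $d_TX=\dfrac{d}{dt}\Big|_{t=0}X_t$. In particular, $d_TX\in\Phi^r(TM)$.*

*Proof.* By (1.2), the covector $a(t)$ is attached at $x+t\dot x$, and
$$\Big\langle a,\ \frac{\partial}{\partial\dot x^i}+t\frac{\partial}{\partial x^i}\Big\rangle=\dot\pi_i+t\pi_i=\Big\langle a(t),\ \frac{\partial}{\partial x^i}\Big\rangle .$$
Hence $X_t(a^1,\dots,a^r)=\widetilde X(a^1(t),\dots,a^r(t))$, which is the function differentiated in (1.3). ∎

**Theorem 2.2** (Grabowski–Urbański). *For every manifold $M$ and all $X\in\Phi^p(M)$, $Y\in\Phi^q(M)$, $p,q\geqslant0$,*
$$[d_TX,d_TY]=d_T[X,Y].$$

*Proof.* Let $M=\mathbb R^n$ and fix $t\ne0$. The linear coordinates $y_+=x+t\dot x$, $y_-=x-t\dot x$ identify $TM$ with $M\times M$, and the chain rule gives
$$\frac{\partial}{\partial\dot x^i}\pm t\frac{\partial}{\partial x^i}=\pm2t\,\frac{\partial}{\partial y^i_\pm}.$$
Thus, for any $Z\in\Phi^r(M)$, formula (2.1) says that $Z_{\pm t}=(\pm2t)^rZ^\pm$. Consequently,
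$$D_tZ:=\frac{Z_t-Z_{-t}}{2t}=(2t)^{r-1}Z^++(-2t)^{r-1}Z^-.\tag{2.2}$$
Since $[X,Y]$ has degree $p+q-1$, we get from (S2)
$$[D_tX,D_tY]=(2t)^{p+q-2}[X,Y]^++(-2t)^{p+q-2}[X,Y]^-=D_t[X,Y].\tag{2.3}$$

Now return to the coordinates $(x,\dot x)$ and let $t\to0$. By Proposition 2.1, the coefficients of $D_tZ$ tend to those of $d_TZ$. Their first derivatives converge as well, because $Z_t$ is smooth in $(t,x,\dot x)$ and derivatives in $x,\dot x$ commute with the difference quotient and with $d/dt$. By (S1), the limit of (2.3) is the required identity. ∎

The rules from which the proof in [GU] starts can now be read off, in all degrees. Note that $X_0$ is the vertical lift $v_TX$ of $X$.

**Corollary 2.3.** *For all multivector fields $X,Y$ on $M$,*
$$d_T(X\wedge Y)=d_TX\wedge v_TY+v_TX\wedge d_TY,$$
$$[v_TX,v_TY]=0,\qquad [d_TX,v_TY]=v_T[X,Y].$$

*Proof.* For the first formula, differentiate $(X\wedge Y)_t=X_t\wedge Y_t$ at $t=0$. For the others, let $t\to0$ in the identities
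$$[X_t,Y_{-t}]=0,\qquad [D_tX,Y_t]=(2t)^{p+q-1}[X,Y]^+=[X,Y]_t,$$
which follow from (S2) in the same way as (2.3). ∎

## 3. Tangent Poisson structures

For a Poisson structure $\Lambda$ on $M$, Theorem 2.2 gives $[d_T\Lambda,d_T\Lambda]=0$. Formula (2.2) explains this geometrically. Over a chart, $d_T\Lambda$ is the limit of the fields
$$D_t\Lambda=2t\,(\Lambda^+-\Lambda^-),$$
and $D_t\Lambda$ is the Poisson structure of the product $(M,2t\Lambda)\times(M,-2t\Lambda)$.

### Example

Let $M=\mathfrak g^*$ be the dual of a Lie algebra, with $\{x^i,x^j\}=c^{ij}_kx^k$. By (2.1), the Poisson bracket of $D_t\Lambda$ is
$$\{\dot x^i,\dot x^j\}_t=c^{ij}_k\dot x^k,\qquad\{\dot x^i,x^j\}_t=c^{ij}_kx^k,\qquad\{x^i,x^j\}_t=t^2c^{ij}_k\dot x^k .$$
For $t\neq0$ these relations define a Lie algebra isomorphic to $\mathfrak g\oplus\mathfrak g$. At $t=0$ they define the tangent Lie algebra $\mathfrak g\ltimes\mathfrak g$, in which the second copy is an abelian ideal. This is the contraction mentioned in the Introduction.

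## 4. Conclusions

The tangent lift preserves the Schouten bracket because it is, locally, a limit of sums of two commuting rescaled copies of the identity map. The only calculations are the pairing in Proposition 2.1 and a linear change of coordinates. The signs in (1.1) play no role, and all degrees are treated at once.

The argument requires a real parameter $t$ and one passage to the limit. It proves the theorem of [GU] in full, but we make no claim about the lifts over general Frobenius algebras studied in [Sh, CMS].

## References

[CMS] G. Carlet, D. Makris and S. Shadrin, *Lifts of partial cohomological field theories and examples of bi-Hamiltonian structures in the non-semisimple case*, arXiv:2607.22084.

[Co] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.

[Du] J.-P. Dufour, *Legendre transformation and lifting of multi-vectors*, arXiv:math/0502068.

[DZ] J.-P. Dufour and N. T. Zung, *Poisson Structures and Their Normal Forms*, Birkhäuser, 2005.

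[GU] J. Grabowski and P. Urbański, *Tangent lifts of Poisson and related structures*, J. Phys. A: Math. Gen. **28** (1995), 6743–6777; arXiv:math/0701076.

[ILX] D. Iglesias Ponte, C. Laurent-Gengoux and P. Xu, *Universal lifting theorem and quasi-Poisson groupoids*, arXiv:math/0507396.

[MPR] F. Musso, M. Petrera and O. Ragnisco, *Algebraic extensions of Gaudin models*, arXiv:nlin/0410016.

[MX] K. Mackenzie and P. Xu, *Classical lifting processes and multiplicative vector fields*, arXiv:dg-ga/9710030.

[Sh] V. V. Shurygin, Jr., *Lifts of Poisson structures to Weil bundles*, arXiv:0907.5560.

[Tu] W. M. Tulczyjew, *Geometric Formulation of Physical Theories*, Bibliopolis, Naples, 1989.

[Va] I. Vaisman, *Tangent Dirac structures and submanifolds*, arXiv:math/0503237.

[We] A. Weinstein, *Blowing up realizations of Heisenberg–Poisson manifolds*, Bull. Sci. Math. **113** (1989), 381–406.
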